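\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\da}{^{\dagger}}
\newcommand{\Idx}{\operatorname{Idx}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Completeness of Hilbert spaces by generic matrices]
{Generic matrices prove the completeness of finite dimensional
Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Selinger's theorem that finite dimensional
  Hilbert spaces are complete for dagger compact closed categories.
  When a diagram is evaluated at generic matrices, one of the
  resulting monomials spells out its boxes and wires.
\end{abstract}

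\maketitle

\section{Introduction}

Selinger proved that every equation in the language of dagger compact
closed categories that is valid in finite dimensional Hilbert spaces
is derivable from the axioms \cite{Sel12}. His argument simplified and
extended that of Hasegawa, Hofmann, and Plotkin for vector spaces and
traced symmetric monoidal categories \cite{HHP08}, and Kissinger later
carried the result over to hypergraph categories \cite{Kis14}.
Selinger's proof begins with three reductions, which remove trivial
cycles, open wires, and duals; the last of these needs a dagger
version of the ``Int''-construction \cite{JSV96}. It then builds an
interpretation out of one of the two diagrams, with algebraically
independent weights on the boxes, and expands the value of the other
diagram as a double sum over indexings and maps between boxes.

The proof given here needs none of these steps. We leave all matrix
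entries indeterminate. Each way of putting indices on the wires then
contributes exactly one monomial, and if the indices are distinct,
this monomial is a description of the diagram. Open wires, duals, and
daggers require no separate argument, and trivial cycles are counted
by taking the dimensions to be primes. The only tools are the
summation formula for the value of a diagram and the fact that $z$ and
$\bar z$ satisfy no polynomial relation. We prove both.

Two ideas are retained from \cite{Sel12}: naming basis vectors after
wires, and examining a single monomial. Describing a diagram by a
product of indexed symbols is Penrose's abstract index notation
\cite{Pen71}; see \cite{Kis13,DM19} for formal treatments. Generic
matrices and evaluation at distinct basis vectors are standard devices
of invariant theory. In that setting, and without a dagger, Markl
derives the linear independence of graphs with distinctly labeled
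vertices, in large dimension, from Weyl's invariant tensor theorem
\cite{Mar08}. Schrijver handles repeated labels by polarization and
the second fundamental theorem \cite{Sch15}. We use none of these
results. Our contribution is the observation that reading off one
generic monomial proves Selinger's theorem directly, in its full
generality.

Section~\ref{sec-statement} states the theorem, and
Section~\ref{sec-informal} shows the idea on an example.
Section~\ref{sec-technical} contains the definitions and the complete
proof. Section~\ref{sec-generalizations} records some variations that
follow from the same argument.

\section{Statement of the main result}\label{sec-statement}

We refer to \cite{AC04,Sel07,Sel11} for the axioms of dagger compact
closed categories. Each term $M$ of their language has a diagram, and
it denotes a linear map $\sem{M}$ once the object variables are
interpreted as finite dimensional Hilbert spaces and the morphism
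variables as linear maps. These notions are recalled in
Section~\ref{sec-technical}. The link between diagrams and the axioms
is the standard coherence theorem, which extends that of Kelly and
Laplaza \cite{KL80}.

\begin{thm}[\cite{Sel07}]\label{thm-coherence}
  Two terms $M,N:X\to Y$ are provably equal from the axioms of dagger
  compact closed categories if and only if their diagrams are
  isomorphic.
\end{thm}

The result to be proved is \cite[Thm.~2.2]{Sel12}.

\begin{thm}\label{thm-main}
  If terms $M,N:X\to Y$ of the language of dagger compact closed
  categories satisfy $\sem{M}=\sem{N}$ under all interpretations in
  finite dimensional Hilbert spaces, then their diagrams are
  isomorphic. Consequently, $M=N$ holds in every dagger compact closed
  category.
\end{thm}

As in \cite{Sel12}, Theorem~\ref{thm-coherence} serves only to pass
from the first conclusion to the second.

\section{Informal outline of the proof}\label{sec-informal}

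Take $f:A\to A\otimes A$, and compare $M=f\da\circ f$ with
$N=f\da\circ\sigma\circ f$, where $\sigma$ is the symmetry.
\[
\begin{tikzpicture}[>=stealth,
    box/.style={draw,minimum width=7mm,minimum height=11mm}]
  \node at (-1.8,0) {$M=$};
  \node[box] (f) at (0,0) {$f$};
  \node[box] (g) at (1.8,0) {$f\da$};
  \draw[->] (-1.2,0) -- node[above]{\scriptsize 1} (f.west);
  \draw[->] ([yshift=3mm]f.east) -- node[above]{\scriptsize 2}
            ([yshift=3mm]g.west);
  \draw[->] ([yshift=-3mm]f.east) -- node[below]{\scriptsize 3}
            ([yshift=-3mm]g.west);
  \draw[->] (g.east) -- node[above]{\scriptsize 4} (3,0);
  \node at (4.4,0) {$N=$};
  \node[box] (h) at (6.2,0) {$f$};
  \node[box] (k) at (8,0) {$f\da$};
  \draw[->] (5,0) -- (h.west);
  \draw[->] ([yshift=3mm]h.east) to[out=0,in=180] ([yshift=-3mm]k.west);
  \draw[->] ([yshift=-3mm]h.east) to[out=0,in=180] ([yshift=3mm]k.west);
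  \draw[->] (k.east) -- (9.2,0);
\end{tikzpicture}
\]
Number the wires of $M$ as shown, let $\sem{A}$ have dimension at
least $4$, and write $x_i^{jk}$ for the entries of $\sem{f}$. The
entries of $\sem{M}$ and $\sem{N}$ at input $1$ and output $4$ are
\[
  \sum_{j,k} x_1^{jk}\,\bar x_4^{jk}
  \qquad\text{and}\qquad
  \sum_{j,k} x_1^{jk}\,\bar x_4^{kj}.
\]
Some monomials, such as $x_1^{22}\,\bar x_4^{22}$, occur in both sums.
But the monomial $x_1^{23}\,\bar x_4^{23}$, in which each wire of $M$
carries its own number, is a complete description of $M$. It says that
a box $f$ takes in wire $1$ and emits wires $2$ and $3$, and that a
box $f\da$ takes in wires $2$ and $3$, in this order, and emits
wire~$4$. Any diagram that produces this monomial has the same boxes.
Moreover, each of its wires must join two occurrences of the same
number, and since every number occurs exactly twice (counting the
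input and output), there is only one way to draw the wires.

The same reasoning applies to every diagram. The monomial misses only
the \emph{trivial cycles}, that is, the closed loops that meet no box.
Each of these multiplies the whole sum by a dimension, so they can be
recovered by factoring an integer.

\section{Technical development}\label{sec-technical}

\subsection{Signatures and diagrams}

A \emph{signature} consists of object variables $A,B,\ldots$ and
morphism variables $f:X\to Y$, where $X$ and $Y$ are built from the
object variables with $I$, $\otimes$, and $(-)^*$. \emph{Terms} are
built with $\circ$, $\otimes$, and $\dagger$ from the morphism
variables and the \emph{constants}: identities, associativity and unit
isomorphisms, symmetries, and the units $I\to X^*\otimes X$ and
counits $X\otimes X^*\to I$. Traces and duals of morphisms are
definable from these.

A \emph{port} of $X\to Y$ is an occurrence of an object variable in
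$X$ or in $Y$, and this variable is its \emph{type}. A \emph{label} is
a morphism variable $f:X\to Y$ or its formal adjoint $f\da:Y\to X$. We
identify the ports of $f\da$ with those of $f$.

\begin{defi}[Diagram]
  A \emph{diagram} $M:X\to Y$ has a finite set of \emph{boxes} $b$,
  each with a label $\ell(b)$. Its \emph{ends} are the ports of
  $X\to Y$, which form the \emph{boundary}, together with the pairs
  $(b,p)$ where $p$ is a port of $\ell(b)$. The ends are partitioned
  into two-element sets called \emph{wires}, and the two ends of a
  wire have the same type. In addition, $M$ has finitely many
  \emph{trivial cycles}, of which $k_A(M)$ have type $A$.
\end{defi}

Wires are usually drawn with a direction. It is determined by the
ports at which the wire ends, so we need not record it.

\begin{defi}[Isomorphism]
  Let $M,N:X\to Y$ be diagrams. A label-preserving bijection $\psi$
  from the boxes of $N$ to those of $M$ induces a bijection of ends,
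  which fixes the boundary and sends $(b,p)$ to $(\psi(b),p)$. The
  diagrams are \emph{isomorphic} if some such $\psi$ carries the wires
  of $N$ onto the wires of $M$, and $k_A(N)=k_A(M)$ for all $A$.
\end{defi}

The diagram of a term, which we denote by the same letter, is defined
in the usual way. A morphism variable is one box, with each port wired
to the corresponding boundary end. A constant has no boxes, and its
wires join corresponding occurrences of object variables. Tensor is
disjoint union. Dagger exchanges domain and codomain and swaps each
label $f$ with $f\da$. Composition glues two diagrams along the middle
object; each maximal chain of glued wires becomes a wire or, if it is
closed, a new trivial cycle.

\subsection{Interpretation in finite dimensional Hilbert spaces}

An \emph{interpretation} chooses a Hilbert space $\sem{A}$ of finite
dimension $d_A$ for each object variable, and an arbitrary linear map
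$\sem{f}:\sem{X}\to\sem{Y}$ for each morphism variable $f:X\to Y$. It
extends to all terms by the dagger compact closed structure of Hilbert
spaces.

An \emph{indexing} of a set of ports or ends assigns a number in
$\{1,\ldots,d_A\}$ to each member of type $A$. Fix an orthonormal
basis of each $\sem{A}$, and use dual and product bases for compound
objects. A term $M:X\to Y$ then has one matrix entry $\sem{M}_\alpha$
for each indexing $\alpha$ of the ports of $X\to Y$, and
$\sem{M\da}_\alpha=\overline{\sem{M}_\alpha}$.

Let $\Idx(M,\alpha)$ be the set of indexings $s$ of the ends of $M$
that agree with $\alpha$ on the boundary and are constant on each
wire. For a box $b$, write $s_b$ for the indexing $p\mapsto s(b,p)$ of
the ports of $\ell(b)$. The following is the familiar rule for summing
over internal indices.

\begin{lem}\label{lem-sum}
  For every term $M$ and every indexing $\alpha$ of its boundary,
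  \[
    \sem{M}_\alpha
    = c_M \sum_{s\in\Idx(M,\alpha)}\ \prod_{b}\ \sem{\ell(b)}_{s_b},
    \qquad\text{where}\quad c_M=\prod_A d_A^{\,k_A(M)}.
  \]
\end{lem}

\begin{proof}
  By induction on $M$. For a morphism variable $f$, the sum has the
  single term $\sem{f}_\alpha$. For a constant, both sides are $1$ if
  $\alpha$ is constant on each wire, and $0$ otherwise. Tensor
  multiplies both sides, and dagger conjugates both sides. For a
  composite, matrix multiplication gives a sum over pairs of indexings
  of the two diagrams that agree on the middle object. Such a pair
  amounts to one index for each maximal chain of glued wires. The
  chains that become wires give an indexing of the composite. The
  index of a closed chain of type $A$ does not appear in the summand,
  so summing over it contributes the factor $d_A$.
\end{proof}

\begin{lem}\label{lem-conj}
  If a complex polynomial $P$ in $2n$ variables satisfies
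  $P(z,\bar z)=0$ for all $z\in\C^n$, then $P=0$.
\end{lem}

\begin{proof}
  The polynomial $P(u+iv,u-iv)$ vanishes for all $u,v\in\R^n$, so it
  is the zero polynomial. The substitution
  $(u,v)\mapsto(u+iv,u-iv)$ is linear and invertible over $\C$, so
  $P=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Only finitely many variables are involved in $M$ and $N$, so we may
  assume that the signature is finite. Number the wires of $M$ as
  $1,\ldots,w$, and choose the dimensions $d_A$ to be distinct primes,
  all at least $w$. Let $s$ give each end of $M$ the number of its
  wire, and let $\alpha$ be the restriction of $s$ to the boundary.
  Thus $s\in\Idx(M,\alpha)$.

  Take an indeterminate $x_{\ell,\beta}$ for each label $\ell$ and
  each indexing $\beta$ of its ports. For $D\in\{M,N\}$, put
  \[
    P_D=\sum_{t\in\Idx(D,\alpha)} m(t),
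    \qquad\text{where}\quad m(t)=\prod_{b} x_{\ell(b),\,t_b}.
  \]
  By Lemma~\ref{lem-sum}, $\sem{D}_\alpha$ is the value of $c_DP_D$ at
  $x_{f,\beta}=\sem{f}_\beta$ and
  $x_{f\da,\beta}=\overline{\sem{f}_\beta}$. The entries
  $\sem{f}_\beta$ are arbitrary complex numbers, so the hypothesis and
  Lemma~\ref{lem-conj} give an equality of polynomials
  \begin{equation}\label{eqn-poly}
    c_MP_M=c_NP_N.
  \end{equation}

  The monomial $m(s)$ has a positive coefficient on the left. Hence
  $m(s)=m(t)$ for some $t\in\Idx(N,\alpha)$. Matching the factors of
  these two products gives a label-preserving bijection $\psi$ from
  the boxes of $N$ to those of $M$ with $t_b=s_{\psi(b)}$. Since $s$
  and $t$ also agree on the boundary, $t=s\circ\psi$ on all ends.

  If $\{e,e'\}$ is a wire of $N$, then
  $s(\psi(e))=t(e)=t(e')=s(\psi(e'))$. Different wires of $M$ have
  different numbers, so $\{\psi(e),\psi(e')\}$ is a wire of $M$. The
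  wires obtained in this way cover all ends of $M$, so $\psi$ carries
  the wires of $N$ onto those of $M$.

  The two diagrams therefore agree up to trivial cycles, which gives
  $P_M=P_N\neq0$. Now (\ref{eqn-poly}) implies $c_M=c_N$, and unique
  factorization yields $k_A(M)=k_A(N)$ for all $A$.
\end{proof}

\section{Generalizations}\label{sec-generalizations}

\subsection*{Relative completeness}

For a closed diagram without trivial cycles, Selinger obtains a single
interpretation that separates it from every other such diagram
\cite[Lemma~4.1]{Sel12}. Our proof gives this for arbitrary terms.

\begin{cor}
  For every term $M:X\to Y$ there is an interpretation under which a
  term $N:X\to Y$ satisfies $\sem{N}=\sem{M}$ only if the diagrams of
  $N$ and $M$ are isomorphic.
\end{cor}

\begin{proof}
  For the variables involved in $M$, choose dimensions as above, and
  choose the matrix entries $z$ so that $P(z,\bar z)\neq0$ for every
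  non-zero integer polynomial $P$. Almost every choice will do: there
  are countably many $P$, and by Lemma~\ref{lem-conj} each excludes a
  null set. Give all other object variables one further prime
  dimension, and interpret all other morphism variables as $0$.
  Suppose $\sem{N}=\sem{M}$. Since $\sem{M}_\alpha\neq0$, the term $N$
  uses only morphism variables of $M$. The choice of $z$ then gives
  (\ref{eqn-poly}), and the proof continues as before.
\end{proof}

\subsection*{Other rings and fields}

Let $K$ be a field of characteristic $0$ with an involutive
automorphism, and suppose that $\bar\theta\neq\theta$ for some
$\theta\in K$. Lemma~\ref{lem-conj} holds over $K$, by the
substitution $(u+\theta v,\,u+\bar\theta v)$ with $u,v\in\Z^n$. So
Theorem~\ref{thm-main} holds for matrices over $K$, and entries in
$\Z+\theta\Z$ suffice. This recovers the extensions in \cite{Sel12},
including the one to Gaussian integers. For terms without a dagger, no
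conjugates occur, and the proof works over every field of
characteristic $0$. This recovers the theorem of \cite{HHP08}.

\subsection*{Bounded dimension}

We need enough basis vectors to number the wires of $M$, so the
dimensions grow with the diagram, as they do in \cite{Sel12}. An
example of Par\'e, reported there, shows that dimension $2$ is not
enough for completeness. Our argument does not decide Selinger's
question of whether dimension $3$ is.

\begin{thebibliography}{99}

\bibitem{AC04} S.~Abramsky and B.~Coecke.
A categorical semantics of quantum protocols.
In \emph{Proceedings of LICS 2004}, pages 415--425. IEEE, 2004.

\bibitem{DM19} H.~Derksen and V.~Makam.
Invariant theory and wheeled PROPs. arXiv:1909.00443, 2019.

\bibitem{HHP08} M.~Hasegawa, M.~Hofmann, and G.~Plotkin.
Finite dimensional vector spaces are complete for traced symmetric
monoidal categories. In \emph{Pillars of Computer Science}, LNCS 4800,
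pages 367--385. Springer, 2008.

\bibitem{JSV96} A.~Joyal, R.~Street, and D.~Verity.
Traced monoidal categories.
\emph{Math. Proc. Cambridge Philos. Soc.}, 119:447--468, 1996.

\bibitem{KL80} G.~M. Kelly and M.~L. Laplaza.
Coherence for compact closed categories.
\emph{J. Pure Appl. Algebra}, 19:193--213, 1980.

\bibitem{Kis13} A.~Kissinger.
Abstract tensor systems as monoidal categories. arXiv:1308.3586, 2013.

\bibitem{Kis14} A.~Kissinger.
Finite matrices are complete for (dagger-)hypergraph categories.
arXiv:1406.5942, 2014.

\bibitem{Mar08} M.~Markl.
$GL_n$-invariant tensors and graphs. arXiv:0801.0418, 2008.

\bibitem{Pen71} R.~Penrose.
Applications of negative dimensional tensors.
In \emph{Combinatorial Mathematics and its Applications},
pages 221--244. Academic Press, 1971.

\bibitem{Sch15} A.~Schrijver.
On traces of tensor representations of diagrams.
arXiv:1501.04945, 2015.

\bibitem{Sel07} P.~Selinger.
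Dagger compact closed categories and completely positive maps.
\emph{Electron. Notes Theor. Comput. Sci.}, 170:139--163, 2007.

\bibitem{Sel11} P.~Selinger.
A survey of graphical languages for monoidal categories.
In \emph{New Structures for Physics}, Lecture Notes in Physics 813,
pages 289--355. Springer, 2011.

\bibitem{Sel12} P.~Selinger.
Finite dimensional Hilbert spaces are complete for dagger compact
closed categories. \emph{Log. Methods Comput. Sci.}, 8(3:06):1--12,
2012. arXiv:1207.6972.

\end{thebibliography}

\end{document}
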